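# A short construction of a universal acyclic group without finite quotients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bridson proved that there is a finitely presented acyclic group that has no proper subgroup of finite index and contains every finitely presented group. We obtain such a group from Higman's universal group by two HNN extensions and one amalgam. The proof uses no previously known acyclic group, no previously known group without finite quotients, and no embedding theorem other than Higman's. An appendix simplifies the proofs of the other two theorems in Bridson's paper.

## 1. Introduction

A group $U$ is *acyclic* if $H_n(U;\mathbb Z)=0$ for all $n\ge1$. We give a new proof of Theorem A of [Br].

**Theorem 1.** *There is a finitely presented acyclic group $U$ such that $U$ has no proper subgroup of finite index and every finitely presented group embeds in $U$.*

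Apart from textbook tools, we use one result.

**Higman's theorem** [Hi61; LS, IV.7]. *There is a finitely presented group in which every finitely presented group embeds.*

Such a group is called *universal*. Theorem 1 contains Higman's theorem, so every proof must use or reprove it. Higman's theorem gives no control over homology or finite quotients.

### Previous results

Baumslag, Dyer and Miller [BDM] constructed a universal acyclic group, using the mitotic groups of Baumslag, Dyer and Heller [BDH]. I know of three sources for the full Theorem 1.

**Bridson** [Br] uses Higman's theorem and three further results:

1. Every finitely presented group embeds in a finitely presented acyclic group [BDH, BDM].
2. Every finitely presented group embeds in a finitely presented group with no nontrivial finite quotient [Br98].
3. Some finitely presented acyclic group has an element of infinite order and no nontrivial finite quotient [BG].

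He interleaves the first two embeddings in a direct limit and applies the Lyndon–Hochschild–Serre spectral sequence to the associated ascending HNN extension. He then amalgamates with the third group.

**Palmer and Wu** [PW] prove that the labelled Thompson group $V(G)$ is acyclic for every group $G$. This gives Theorem 1 and several stronger results. Their proof rests on Li's theorem relating the homology of ample groupoids to that of their topological full groups. It also uses the finiteness and structural properties of $V(G)$ from [WWZZ].

**Berrick and Miller** [BeM, Theorem 6] had earlier constructed a universal acyclic group that is normally generated by an element of order $n$, for each $n\ge2$. Such a group has no nontrivial finite quotient, as one sees by choosing $n$ prime to the order of the quotient. I quote this stronger theorem from [Be11, §4]. The comparison of methods below is with the other two proofs.

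### What is new

Our proof needs none of the results 1–3. It uses no direct limit, spectral sequence, Thompson group or groupoid. It rests on two observations.

- **One endomorphism does both jobs.** A universal group $G$ has a self-embedding of the form $\varphi(g)=[s,\psi(g)]$. This identity makes $\varphi$ nilpotent on each positive-degree homology group with field coefficients. By a counting argument, it also kills $G$ in every finite quotient of the ascending HNN extension along $\varphi$.
- **No auxiliary group is needed.** The element $s$ and the stable letter $t$ of that extension generate a free group of rank two. Gluing two copies of the extension with $s$ and $t$ interchanged removes the remaining homology and the remaining finite quotients.

Several of the devices are classical. The group $M$ below is the first stage of Berrick's universal binate tower [Be89]. The induction in Step 3 is the argument of Mather [Ma] and of [BDH, Proposition 4.1]. Step 2 is related to Berrick's remark that a binate group cannot be finitely generated [Be11, §3]. Ascending HNN extensions of universal groups go back to [BDM], and are also used in [Br, FLM, BaM]. The crosswise gluing is modelled on Higman's four-generator group [Hi51]. We use these ideas but assume none of these results.

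The textbook tools we use are:

- the normal form theorems for amalgams and HNN extensions, including Britton's lemma [LS, IV.2];
- the corresponding Mayer–Vietoris sequences, and the fact that inner automorphisms act trivially on homology [Bro, II.6, II.7, VII.9];
- the Künneth formula over a field;
- the fact that acyclicity over every field implies acyclicity over $\mathbb Z$ [Ha, Corollary 3A.7].

## 2. Proof of Theorem 1

Let $G$ be a universal finitely presented group. The HNN extension
$$M=\langle\, G\times G,\ \sigma \mid \sigma(1,g)\sigma^{-1}=(g,g)\ \ (g\in G)\,\rangle$$
is finitely presented, since it suffices to impose the relation for generators $g$ of $G$. So there is an embedding $\iota\colon M\to G$. Put
$$\varphi(g)=\iota(g,1),\qquad \psi(g)=\iota(1,g),\qquad s=\iota(\sigma).$$
Then $\varphi$ and $\psi$ are injective endomorphisms of $G$ with commuting images, and
$$s\,\psi(g)\,s^{-1}=\varphi(g)\,\psi(g)\qquad(g\in G).\tag{1}$$
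The subgroup $G\times1$ meets both $1\times G$ and the diagonal trivially. Hence, by Britton's lemma, $s$ has infinite order and
$$\langle s,\varphi(G)\rangle=\langle s\rangle*\varphi(G).\tag{2}$$

Let
$$E=\langle\, G,\ t\mid tgt^{-1}=\varphi(g)\ \ (g\in G)\,\rangle .$$
This group is finitely presented and contains $G$. Let $E'$ be a second copy of $E$, with corresponding $G',s',t'$, and define
$$U=\langle\, E,\ E'\mid s=t',\ \ t=s'\,\rangle .$$
Then $U$ is finitely presented.

### Step 1. Every finitely presented group embeds in $U$

For each $n\ge0$, the elements $s,\varphi(s),\dots,\varphi^n(s)$ freely generate a free group. This holds for $n=0$. To pass from $n$ to $n+1$, apply the injective map $\varphi$ and then use (2).

It follows that $s$ and $t$ freely generate a free subgroup of $E$. Indeed, let $w$ be a nontrivial reduced word in $s$ and $t$. If the exponent sum of $t$ in $w$ is nonzero, then $w$ survives under the map $E\to\mathbb Z$ that kills $G$ and sends $t$ to $1$. Otherwise, a conjugate of $w$ by a power of $t$ is a nontrivial reduced word in the elements $t^ist^{-i}=\varphi^i(s)$ with $i\ge0$. In both cases $w\ne1$ in $E$.

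Thus $U=E*_FE'$ is an amalgam over a free group $F$ of rank two. In particular $U$ contains $G$, and hence every finitely presented group.

### Step 2. $U$ has no proper subgroup of finite index

It suffices to show that every homomorphism $\rho$ from $U$ to a finite group is trivial.

The finite group $\rho(G)$ contains its conjugate $\rho(tGt^{-1})=\rho(\varphi(G))$, so the two are equal. In particular $\rho(s)\in\rho(\varphi(G))$, so $\rho(s)$ commutes with $\rho(\psi(G))$. Now (1) gives $\rho(\varphi(G))=1$, and hence $\rho(G)=1$.

By symmetry $\rho(G')=1$. Since $t=s'\in G'$ and $t'=s\in G$, the subgroups $G$ and $G'$ generate $U$. So $\rho$ is trivial.

### Step 3. $U$ is acyclic

Take homology with coefficients in an arbitrary field. It suffices to show that $H_n(U)=0$ for all $n\ge1$.

**Claim.** *For every $n\ge1$, the $n$-th power $\varphi_*^{\,n}$ is zero on $H_n(G)$.*

We use induction on $n$. Let $z\in H_n(G)$, and let $\Delta\colon G\to G\times G$ be the diagonal. By the Künneth formula,
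$$\Delta_*z=z\otimes1+1\otimes z+r,\qquad r\in\bigoplus_{0<p<n}H_p(G)\otimes H_{n-p}(G).$$
Here the first two terms are identified by projecting to the two factors. By induction, $\varphi_*^{\,n-1}\otimes\varphi_*^{\,n-1}$ kills $r$; when $n=1$, we have $r=0$. So, by naturality, $y=\varphi_*^{\,n-1}z$ satisfies
$$\Delta_*y=y\otimes1+1\otimes y .$$
Apply the map induced by $\iota\colon G\times G\to G$. By (1), $\iota\circ\Delta$ is $\psi$ followed by an inner automorphism of $G$. We therefore get
$$\psi_*y=\varphi_*y+\psi_*y .$$
Hence $\varphi_*^{\,n}z=\varphi_*y=0$, which proves the claim.

By the claim, $1-\varphi_*$ is invertible on $H_n(G)$ for every $n\ge1$. The Mayer–Vietoris sequence of the HNN extension $E$ is
$$H_n(G)\xrightarrow{1-\varphi_*}H_n(G)\to H_n(E)\to H_{n-1}(G)\xrightarrow{1-\varphi_*}H_{n-1}(G).$$
It shows that $H_n(E)=0$ for $n\ge2$ and that $H_1(G)\to H_1(E)$ is zero. So $[s]=0$ in $H_1(E)$, and $[t]$ is a basis of $H_1(E)$.

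Consequently the map
$$H_n(F)\to H_n(E)\oplus H_n(E')$$
is an isomorphism for every $n\ge1$. For $n\ge2$, both sides vanish. For $n=1$, the free generators $t=s'$ and $s=t'$ of $F$ map to $([t],0)$ and $(0,[t'])$. The reduced Mayer–Vietoris sequence of $U=E*_FE'$ now gives $H_n(U)=0$ for all $n\ge1$.

This completes the proof of Theorem 1. ∎

**Remark.** We used universality only to embed $M$ in $G$ and to conclude that $U$ is universal. So we may instead take $G$ to be a finitely presented torsion-free group containing all finitely presented torsion-free groups (Belegradek; see [Ch]). Then $M$ and $U$ are torsion-free, and the same proof gives the torsion-free version of Theorem 1.

## Appendix. The other theorems of Bridson's paper

Nothing below is needed for Theorem 1. Corollary B of [Br] follows from Theorem 1 exactly as it does there. We treat Theorems C and D of [Br]. Homology now has integer coefficients, and *superperfect* means $H_1=H_2=0$.

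**Theorem 2** ([Br, Theorem C]). *There is no algorithm that determines whether a finitely presentable subgroup of a residually finite biautomatic group is perfect.*

The input here is a finite presentation of the ambient group and a finite generating set for the subgroup.

**Theorem 3** ([Br, Theorem D]). *For every recursively presented abelian group $A$ there is an inclusion $P_A\hookrightarrow G_A$ that induces an isomorphism of profinite completions, where:*

- *$G_A$ is torsion-free, biautomatic, residually finite and superperfect, and has a finite classifying space;*
- *$P_A$ is finitely generated and $H_2(P_A)\cong A$.*

We keep Bridson's strategy and make three simplifications. One Mayer–Vietoris argument computes the homology of the fibre product for both theorems. Theorem 2 no longer needs central extensions of hyperbolic groups. Theorem 3 no longer needs the homology realisation theorems of [BDM].

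For an epimorphism $\eta\colon\Lambda\to Q$, the *fibre product* is
$$P=\{(x,y)\in\Lambda\times\Lambda:\eta(x)=\eta(y)\}.$$
It is generated by $\ker\eta\times1$ and the diagonal. We use the following external results, as [Br] does.

**(a)** Every recursively presented group embeds in a finitely presented group, with the images of the generators given by computable words [Hi61; LS, IV.3, IV.7].

**(b)** Let $\Gamma$ have a finite $C'(1/6)$ presentation in which no relator is a proper power or a conjugate of another relator or of its inverse. Then the presentation is aspherical [LS, Chapter V]. The group $\Gamma$ is hyperbolic, hence biautomatic, and it is residually finite [Wi, Ag]. Direct products of biautomatic groups are biautomatic.

**(c)** Every central extension of such a $\Gamma$ with finitely generated kernel is biautomatic [NR] and residually finite ([Ag] with [GJZ, Proposition 3.6 and Corollary 6.2]).

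**(d)** If $\Lambda$ is finitely generated, and $Q$ is finitely presented with $H_2(Q)=0$ and no nontrivial finite quotient, then $P\hookrightarrow\Lambda\times\Lambda$ induces an isomorphism of profinite completions (Platonov–Tavgen'; see [BG, §5]).

**(e)** If $\ker\eta$ is finitely generated, $\Lambda$ is finitely presented and $Q$ has a classifying space with finite 3-skeleton, then $P$ is finitely presentable [BBMS].

**(f)** There is a recursive sequence of finite presentations $\langle X\mid R_i\rangle$ of perfect groups with $|R_i|>|X|$, such that it is undecidable which of the groups are trivial, and each presentation of a nontrivial group in the sequence is aspherical [CM].

### Two lemmas

**Lemma 4.** *Let $1\to N\to\Lambda\to Q\to1$ be exact, with fibre product $P$, and let $n\ge1$. Suppose that $H_n(\Lambda)=0$ and that $H_i(N)=0$ for $0<i<n$. Then*
$$H_n(P)\cong\operatorname{coker}\big(H_{n+1}(\Lambda)\to H_{n+1}(Q)\big).$$

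*Proof.* Write $E\Lambda$ and $EQ$ for contractible complexes on which $\Lambda$ and $Q$ act freely. Then $Y=E\Lambda/N$ is a $K(N,1)$ with an action of $Q$. For a $Q$-space $Z$, put $Z_{hQ}=(EQ\times Z)/Q$. Then
$$Y_{hQ}=(EQ\times E\Lambda)/\Lambda\quad\text{and}\quad (Y\times Y)_{hQ}=(EQ\times E\Lambda\times E\Lambda)/P$$
are a $K(\Lambda,1)$ and a $K(P,1)$, respectively.

The join $Y*Y$ is the double mapping cylinder of the two projections $Y\times Y\to Y$. So $W=(Y*Y)_{hQ}$ has a Mayer–Vietoris sequence
$$H_{n+1}(\Lambda)^2\to H_{n+1}(W)\to H_n(P)\to H_n(\Lambda)^2=0 .$$

The space $Y*Y\simeq\Sigma(Y\wedge Y)$ is simply connected, and by the Künneth formula its reduced homology vanishes in degrees at most $2n$. Hence it is $2n$-connected. It is the fibre of the bundle $W\to EQ/Q$. Since $n+1\le2n$, this bundle induces an isomorphism $H_{n+1}(W)\cong H_{n+1}(Q)$. Under this isomorphism, each copy of $H_{n+1}(\Lambda)$ maps by the natural map, up to sign. ∎

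The next lemma is a variant of Rips's construction [Ri].

**Lemma 5.** *From a finite presentation $\langle X\mid R\rangle$ of a group $Q$, one can compute a group $\Gamma$ as in (b) and an epimorphism $\Gamma\to Q$ whose kernel $N=\langle a,b\rangle$ is perfect. In particular, $\Gamma$ is perfect if $Q$ is.*

*Proof.* Let $u_1,\dots,u_J$ list the following words:

- the elements of $R$, freely reduced;
- the words $x^{\varepsilon}cx^{-\varepsilon}$, for $x\in X$, $\varepsilon=\pm1$ and $c\in\{a,b\}$;
- the words $a$ and $b^{-1}$.

Choose an integer $L\ge25J$ with $L\ge|u_j|$ for all $j$. Choose disjoint sets $I_1,\dots,I_J$, each consisting of 25 integers in $(L,2L]$. Put
$$w_j=\prod_{m\in I_j}ab^ma^{-1}b^{-m},\qquad \Gamma=\langle X,a,b\mid u_1w_1,\dots,u_Jw_J\rangle .$$
The relators of the second kind make $N=\langle a,b\rangle$ normal, and those of the third kind make it perfect. Clearly $\Gamma/N=Q$.

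The relators are cyclically reduced and longer than $50L$. Call the words $ab^ma^{-1}$ with $m\in\bigcup I_j$ *markers*. Each marker occurs exactly once among the cyclic relators. It does not occur in their inverses, where every maximal power $b^m$ with $m>L$ is followed by $a$. So no piece contains a marker, and the conditions on powers and conjugates in (b) hold.

Markers have length at most $2L+2$, and the gaps between consecutive markers have length at most $3L$. So a piece has length at most $7L+4<50L/6$, which proves $C'(1/6)$. ∎

### Proof of Theorem 2

Let $Q=\langle X\mid R\rangle$ be a term of the sequence in (f). Let $\Phi$ be the free group on $X$, and let $\bar R$ be the normal closure of $R$ in $\Phi$. Since $Q$ is perfect, we can find by enumeration, for each $x\in X$, a word $c_x\in[\Phi,\Phi]$ with $x^{-1}c_x\in\bar R$. Put
$$S=\Phi/T=\langle X\mid x^{-1}c_x,\ [x,r]\ \ (x\in X,\ r\in R)\rangle .$$
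This is Miller's presentation of the universal central extension of $Q$, and we verify the properties we need.

The group $S$ is perfect. The kernel of $S\to Q$ is central and is generated by $R$. The abelian group $T/[\Phi,\bar R]$ is generated by the elements $x^{-1}c_x$, which map to a basis of $\Phi/[\Phi,\Phi]$. Therefore $T\cap[\Phi,\Phi]=[\Phi,\bar R]$. By Hopf's formula, $H_2(S)\to H_2(Q)$ is zero.

Apply Lemma 5 to $S$ to obtain a perfect group $\Gamma$. Let $P\le\Gamma\times\Gamma$ be the fibre product of the composite $\Gamma\to S\to Q$. The kernel of this composite is generated by $a$, $b$ and $R$, so we can compute a finite generating set for $P$. By (e), $P$ is finitely presentable. By (b), $\Gamma\times\Gamma$ is biautomatic and residually finite.

The map $H_2(\Gamma)\to H_2(Q)$ factors through $H_2(S)$, so it is zero. Lemma 4 with $n=1$ gives $H_1(P)\cong H_2(Q)$. This group is zero if $Q=1$. Otherwise the presentation of $Q$ is aspherical, and $H_2(Q)$ has rank $|R|-|X|>0$. So $P$ is perfect if and only if $Q$ is trivial, which is undecidable. ∎

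### Proof of Theorem 3

Let $U$ be as in Theorem 1. For any subgroup $C\le U$, the double $U*_CU$ is perfect and has no nontrivial finite quotient. By Mayer–Vietoris,
$$H_{n+1}(U*_CU)\cong H_n(C)\qquad(n\ge1).$$

We double twice. By (a), $A$ embeds computably in $U$, so $D=U*_AU$ is finitely generated and recursively presented. By (a) again, $D$ embeds in $U$, and $Q=U*_DU$ is finitely presented. This group is perfect, has no nontrivial finite quotient, and satisfies
$$H_2(Q)\cong H_1(D)=0,\qquad H_3(Q)\cong H_2(D)\cong H_1(A)=A .$$

Apply Lemma 5 to get $1\to N\to\Gamma\to Q\to1$. Let $\Lambda$ be the universal central extension of the perfect group $\Gamma$ [Mi, §5]. It is superperfect, and the kernel $Z=H_2(\Gamma)$ of $\Lambda\to\Gamma$ is free abelian of finite rank by (b). Both $Z$ and $\Gamma$ have finite classifying spaces, so $\Lambda$ has one too and is torsion-free. By (c) and the Künneth formula, $G_A=\Lambda\times\Lambda$ has all the required properties.

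Let $P_A$ be the fibre product of $\Lambda\to Q$. The kernel $K$ of this map is a central extension of $N$ with kernel $Z$. So $K$ and $P_A$ are finitely generated. By (d), $P_A\hookrightarrow G_A$ induces an isomorphism of profinite completions.

Since $N$ is perfect, $K=Z\,[K,K]$, and hence $[K,\Lambda]=[K,K]$. The five-term exact sequence contains
$$0=H_2(Q)\to K/[K,\Lambda]\to H_1(\Lambda)=0,$$
so $H_1(K)=0$. The map $H_3(\Lambda)\to H_3(Q)$ factors through $H_3(\Gamma)$, which is zero by (b). Lemma 4 with $n=2$ therefore gives $H_2(P_A)\cong H_3(Q)\cong A$. ∎
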